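\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title[]{Is $\mathbb{Z}$ definable in a class field tower?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11U05; Secondary: 11R37, 11G50, 12L05}
\keywords{Definability, undecidability, class field towers, root discriminant}

\begin{abstract} We exhibit one first order formula that defines the integers in every algebraic field of bounded root discriminant. The result is conditional on the uniform $abc$ conjecture and on finiteness of $2$-primary Shafarevich--Tate groups over $\Q$; the required case of the latter was recently announced. Under these hypotheses, the Hilbert class field tower and the maximal unramified extension of any number field are undecidable. Assuming the same finiteness over all number fields, we determine all the definable sets of these fields, and we dispense with $abc$ when the base is totally real.
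\end{abstract}

\maketitle

\section{Introduction}

\subsection{The results} For a number field $K$ with discriminant $D_K$ put $d(K)=[K:\Q]^{-1}\log|D_K|$. A field $L\subseteq\Qbar$ has \emph{bounded root discriminant} if $d(K)$ stays bounded as $K$ runs over the number fields in $L$. The basic examples are the Hilbert class field tower of a number field, its maximal unramified extension, and its maximal tame extension unramified outside a finite set. By Golod--Shafarevich \cite{GolodShafarevich} these can have infinite degree. We study their first order theory under two standard conjectures:
\begin{itemize}
\item[(X)] The Shafarevich--Tate group of an elliptic curve over a number field has finite $2$-primary part. We write (X$_K$) for this statement over a fixed $K$.
\item[(Y)] The uniform $abc$ conjecture for number fields, recalled in Section \ref{SecY}.
\end{itemize}

\begin{theorem}\label{ThmMain} Assume (X$_\Q$) and (Y). There is an $\exists\forall\exists$ formula in the language of rings, without parameters, that defines $\Z$ in every field $L\subseteq\Qbar$ of bounded root discriminant.
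\end{theorem}

In particular, all these fields are undecidable under (X$_\Q$) and (Y). For the class field tower of a totally real field, (Y) can be avoided. From here on, ``definable'' allows parameters, and ``unramified'' refers to the finite places.

\begin{theorem}\label{ThmReal} Assume (X) and let $L$ be an unramified algebraic extension of a number field. Then the ring of integers $O_L$ is definable in $L$. If $L$ is totally real, then so is $\Z$.
\end{theorem}

One can go further and describe every definable set. Fix a computable presentation of $\Qbar$, and call a subset of $\Qbar^n$ \emph{arithmetical} if its set of codes is definable in $(\N,+,\cdot)$. Class field towers and maximal unramified extensions are computable subsets of $\Qbar$, so the next result applies to them.

\begin{theorem}\label{ThmAll} Assume (X). Let $L\subseteq \Qbar$ be an arithmetical Galois extension of a number field $K$. Suppose that either (Y) holds and $L$ has bounded root discriminant, or $L$ is totally real and unramified over $K$. Then a subset of $L^n$ is definable in $L$ if and only if it is arithmetical and stable under some open subgroup of $\Gal(L/K)$.
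\end{theorem}

\subsection{Earlier work} Julia Robinson defined $\Z$ in each number field \cite{JR59}. Rumely \cite{Rumely} made this uniform and showed how to code finite sequences. In infinite degree both behaviors occur; for instance, the field of all totally real numbers is decidable \cite{FHV}.

Undecidability proofs in infinite degree usually have two steps. First one defines $O_L$ in $L$. Videla \cite{Videla}, Fukuzaki \cite{Fukuzaki} and Shlapentokh \cite{Shlapentokh} do this with norm equations, which require control of the power of some prime in the local degrees of $L$. Then one treats the ring $O_L$. This step goes back to \cite{JR62}. Mazur, Rubin and Shlapentokh carried it out when some positive integer divides the degree of no number field in $L$ \cite{MRS1}, and recently when $L$ is abelian over $\Q$ \cite{MRS2}. These results cover the $p$-class field tower for one prime $p$. But once the full tower is infinite, no such restriction on its degrees is known. Our theorems place no condition on local or global degrees.

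Our tools come from Hilbert's tenth problem for $\Q$. The idea of a Diophantine predicate that forbids poles of odd order is due to Pheidas \cite{Pheidas}. OpenAI \cite{OpenAI1} combined such a predicate with a height bound in terms of zeros of odd order, in order to turn congruences into equalities. Bhargava--Burungale \cite{BB1,BB2} and Kozachinskiy--Pasten--Vidaux \cite{KPV} use the same combination. We take from \cite{KPV} the construction of the predicate from Kummer surfaces, which we adapt to all number fields, and the way $abc$ is applied to multiplicities (compare \cite{Granville}).

All these works also need an elliptic curve of rank one over a number field. We do not know how to control ranks in a class field tower, and our argument uses no such curve. Instead we apply the height bound twice, to two linear functions of the unknown, and this isolates any prescribed finite set (Proposition \ref{PropFinite}). That uniformly definable finite sets lead to undecidability is classical; see \cite{RR}, \cite{JR62}, and Henson's criterion in \cite{vdD}.

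\subsection{On the hypotheses} We need (X) only for curves whose $2$-Selmer group has order $2$. Over $\Q$ this case is covered by the main theorem of the preprint \cite{OpenAI2}, which asserts that the Shafarevich--Tate group is finite whenever the $2^\infty$-Selmer corank is at most $1$. Granting that theorem, Theorem \ref{ThmMain} depends on (Y) alone.

We could not remove (Y), and the $abc$ conjecture for each number field separately is not enough for our argument. However, (Y) enters only through Lemma \ref{LemmaHeight}, and the shape of the bound there is irrelevant: any bound for the height in terms of the two quantities on its right-hand side would do.

Our results concern the full first order theory. We do not settle Hilbert's tenth problem for these fields.

\section{What does this tell us about a tower?}

In this section we assume (X) and (Y), and $L$ is the class field tower or the maximal unramified extension of a number field $K$.

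\begin{itemize}
\item[(1)] The theory of $L$ is Turing equivalent to the theory of $(\N,+,\cdot)$. One reduction is Theorem \ref{ThmMain}, and the other holds because $L$ is computable.

\item[(2)] By Theorem \ref{ThmAll}, the subfield $K$, the function $x\mapsto[\Q(x):\Q]$, and the comparison of Weil heights $h(x)\le h(y)$ are definable in $L$.

\item[(3)] A single Diophantine family with six parameters has every finite subset of $L$ among its members (Proposition \ref{PropFinite}).

\item[(4)] $L$ is not large. This needs only (Y) and may be known to experts. By Lemma \ref{LemmaHeight}, the $x\in L$ with $x^8-1\in 255L^2$ have bounded height. So if $M$ is a large integer, $x$ and $2+M(x-2)$ both have this property only for $x=2$. Hence the curve
$$
255y^2=x^8-1,\qquad 255z^2=(2+M(x-2))^8-1
$$
has the smooth point $(2,1,1)$ but only four points over $L$.
\end{itemize}

\section{Places and heights}

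Finite places $v$ of a number field $K$ are normalized to have value group $\Z$. If the residue field has $q$ elements, we put $\deg v=[K:\Q]^{-1}\log q$. The absolute logarithmic Weil height is denoted by $h$. For $u\in K^\times$ we have $h(1/u)=h(u)$ and
\begin{equation}\label{EqnZeros}
\sum_{v(u)>0}v(u)\deg v\le h(u).
\end{equation}
We freely use $h(uu')\le h(u)+h(u')$ and $h(u\pm u')\le h(u)+h(u')+\log 2$. A \emph{pole} of $u$ is a finite place with $v(u)<0$, and it is \emph{even} or \emph{odd} according to the parity of $v(u)$. Throughout,
$$
N=(2\cdot3\cdot5\cdot7\cdot11\cdot13)^2\quad\mbox{ and }\quad g(X)=X^8-1.
$$
An existential formula holds in $L\subseteq\Qbar$ if and only if it holds in every sufficiently large number field inside $L$.

\section{Using (X): a Pheidas predicate for all number fields}

We need the following Hasse principle.

\begin{theorem}[Harpaz--Skorobogatov, Theorem A in \cite{HS}]\label{ThmHS} Let $K$ be a number field satisfying (X$_K$), and let $g_1,g_2\in K[X]$ be irreducible quartics with Galois group $S_4$. Suppose that there are distinct finite places $w_1,w_2\nmid 6$, at which both quartics have integral coefficients, such that $w_j(\mathrm{disc}\, g_i)=\delta_{ij}$. If the Kummer surface $z^2=g_1(x)g_2(y)$ is everywhere locally soluble, then its $K$-points are Zariski dense.
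\end{theorem}

Put $f^{\pm}_c(X)=c^2X^4+X\pm1$. Let $\Phi(b)$ be the Diophantine predicate saying that $b=0$ or
$$
\exists \alpha,t,c,x,y,z:\quad \alpha=Nb\quad\&\quad c=\alpha+\alpha^3t^4\quad\&\quad z^2=c\,f_c^+(x)f_c^-(y)\quad\&\quad z\ne0.
$$
This is a variant of the predicate in Section 4 of \cite{KPV}. The constant terms $\pm1$ are chosen to handle real places and places above $2$.

\begin{lemma}\label{LemmaPhi} Let $K$ be a number field and $b\in K$.
\begin{itemize}
\item[(i)] If $K\models\Phi(b)$, then every pole of $Nb$ is even.
\item[(ii)] Assume (X$_K$). If all poles of $b$ are even and none divides $N$, then $K\models\Phi(b)$.
\end{itemize}
\end{lemma}

\begin{proof} We may assume $b\ne0$.

(i) Suppose that $v$ is an odd pole of $\alpha$. If $t\neq 0$ then $v(\alpha^2t^4)\equiv2\bmod 4$. So in all cases $v(1+\alpha^2t^4)$ is even and at most $0$, and $v(c)=-m$ with $m$ odd and positive. Let $u\in K$. If $v(u)>m/2$, then $v(f_c^\pm(u))=0$. If $v(u)<m/2$, then $v(c^2u^4)=4v(u)-2m$ is smaller than both $0$ and $v(u)$, so it equals $v(f_c^\pm(u))$. Thus $v(f_c^\pm(u))$ is always even, and $v(z^2)$ is odd, which is absurd.

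(ii) Let $\alpha=Nb$. We choose $t\in O_K$ so that Theorem \ref{ThmHS} applies to $g_1=f_c^+$ and $g_2=cf_c^-$. Zariski density then gives a point with $z\ne0$.

\emph{Discriminants.} Put $c(T)=\alpha+\alpha^3T^4$ and $D^\pm(T)=\pm256c(T)^2-27$. Then
$$
\mathrm{disc}\, f^\pm_{c(T)}=c(T)^4D^\pm(T)\quad\mbox{ and }\quad D^++D^-=-54.
$$
For either sign, the roots of $D^\pm$ are the solutions of $c(T)=\gamma$ and of $c(T)=-\gamma$, for a certain $\gamma\neq0$. One of $\gamma,-\gamma$ differs from $\alpha$, so $D^\pm$ has a simple root $\tau^\pm$.

Take distinct places $w^+,w^-\nmid 6$ such that $w^\pm$ splits completely in $K(\tau^\pm)$. Discarding finitely many places, we may assume that $\alpha$ is a unit there and that $\tau^\pm$ reduces to a simple root. Then a suitable congruence on $t$ modulo the square of $w^\pm$ ensures $w^\pm(D^\pm(t))=1$. This forces $c(t)$ and $D^\mp(t)$ to be units at $w^\pm$, so the condition on discriminants holds. We also require $v(t)\ge -v(\alpha)$ at each pole $v$ of $\alpha$. All these conditions hold on some residue class of $O_K$.

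\emph{Galois groups.} Let $G$ be the Galois group of $f^\pm_{c(T)}$ over $\overline{K}(T)$. The discriminant has a simple zero at $\tau^\pm$, so inertia there is generated by a transposition. The zeros of $c(T)$ are simple, and at each of them the Newton polygon has a side of length $3$ and slope $2/3$, so $G$ contains a $3$-cycle. Hence $G=S_4$, unless the quartic has a root $\xi\in\overline{K}(T)$.

A pole of $\xi$ of order $k$ at a finite point would require $2\,\mathrm{ord}(c)=3k$, which is impossible as $\mathrm{ord}(c)\le 1$. So $\xi$ would be a nonzero polynomial, and then $c^2\xi^4$ would have larger degree than $\xi\pm1$. Therefore $G=S_4$. Hilbert's irreducibility theorem holds within any residue class of $O_K$ \cite{Ekedahl}, so we can fix $t$ in our class such that both quartics have group $S_4$ over $K$.

\emph{Local points.} Write $c=c(t)$. We have $v(c)=v(\alpha)$ at the poles of $\alpha$ and at the places dividing $N$, and $v(c)\ge0$ elsewhere. So each finite place satisfies either $v(c)>0$, or $v\nmid N$ and $v(c)=-2k$ with $k\ge0$. Since $f_c^+(0)=1$, it suffices to find $y$ in each completion such that $cf_c^-(y)$ is a nonzero square; the resulting point is smooth.

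Complex places are trivial, and at a real place $f_c^-$ takes both signs. If $v(c)>0$, then $f_c^-\equiv X-1\bmod v$, so $f_c^-$ has a simple root in $K_v$. Its values therefore cover a neighborhood of $0$, which meets $cK_v^{\times2}$.

In the remaining case write $c=\varpi^{-2k}e$, with $\varpi$ a uniformizer and $e$ a unit. Then $\varpi^{2k}cf_c^-(\varpi^kY)$ reduces to
$$
F(Y)=e(e^2Y^4+\lambda Y-1),\qquad \lambda\in\{0,1\},
$$
over the residue field $\F_q$, whose characteristic is at least $17$. This is not a constant times a square: for $\lambda=0$ it is separable, and a square quartic without cubic term has no linear term. If $F$ took no nonzero square value, then Weil's bound for the quadratic character would give $q-4\le3\sqrt q$, that is, $q\le16$. So $F$ takes such a value, and Hensel's lemma finishes the proof.
\end{proof}

\section{Using (Y): zeros of odd order}\label{SecY}

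For $u\in K\setminus\{0,1\}$ let $r_K(u)$ be the sum of $\deg v$ over the finite places with $v(u)\ne0$ or $v(u-1)\ne0$. We use the conjecture of Granville and Stark \cite{GS} in the following form.
\begin{itemize}
\item[(Y)] For each $\epsilon>0$ there is $C_\epsilon$ such that, for all number fields $K$ and all $u\in K\setminus\{0,1\}$,
$$
h(u)\le(1+\epsilon)\left(r_K(u)+d(K)\right)+C_\epsilon.
$$
\end{itemize}

For $x\in K$ with $g(x)\ne0$, let $\odd_K(x)$ be the sum of $\deg v$ over the finite places at which $v(g(x))$ is positive and odd.

\begin{lemma}\label{LemmaHeight} Assume (Y). There is an absolute constant $C$ such that, for every number field $K$ and every $x\in K$ with $g(x)\ne0$,
$$
h(x)\le2\,\odd_K(x)+3\,d(K)+C.
$$
\end{lemma}

\begin{proof} We may assume $x\ne0$. By \eqref{EqnZeros}, the zeros and poles of $x$ contribute at most $2h(x)$ to $r_K(x^8)$. A zero of $g(x)$ that is not counted in $\odd_K(x)$ has order at least $2$. Hence
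$$
2\sum_{v(g(x))>0}\deg v\le h(g(x))+\odd_K(x)\le 8h(x)+\log2+\odd_K(x).
$$
Thus $r_K(x^8)\le6h(x)+\frac12\odd_K(x)+1$. Now (Y) with $u=x^8$ and $\epsilon=1/4$ gives
$$
8h(x)\le\tfrac{15}{2}h(x)+\tfrac58\,\odd_K(x)+\tfrac54\,d(K)+O(1),
$$
and the lemma follows.
\end{proof}

\section{Finite sets}

\subsection{Bounded root discriminant} Consider the Diophantine relation
$$
\Bfrak(x,a):\quad a\ne0\quad\&\quad\exists b\ \left(b\cdot g(x)=a\quad\&\quad\Phi(b)\right).
$$

\begin{lemma}\label{LemmaB} Let $L\subseteq\Qbar$ and suppose that $L\models\Bfrak(x,a)$. Then $g(x)\ne0$, and in every sufficiently large number field $K\subseteq L$ the following holds: if $v\nmid N$ and $v(g(x))$ is positive and odd, then $v(a)\ne0$.
\end{lemma}

\begin{proof} Take $K$ containing $x$, $a$ and all the witnesses. If $v(a)=0$, then $v$ is an odd pole of $Nb$, contrary to Lemma \ref{LemmaPhi}(i).
\end{proof}

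For a tuple $\bp=(s_1,m_1,a_1,s_2,m_2,a_2)$ define the Diophantine predicate
\begin{equation}\label{EqnTheta}
\Theta(x;\bp):\quad s_1\ne0\quad\&\quad\Bfrak(s_1x+m_1,a_1)\quad\&\quad\Bfrak(s_2x+m_2,a_2).
\end{equation}
The \emph{fibers} of $\Theta$ in $L$ are the sets $\{x\in L: L\models\Theta(x;\bp)\}$ with $\bp\in L^6$.

\begin{proposition}\label{PropFinite} Assume (Y), and let $L$ have bounded root discriminant.
\begin{itemize}
\item[(i)] Every fiber of $\Theta$ in $L$ is a set of bounded height.
\item[(ii)] If a number field $K_0\subseteq L$ satisfies (X$_{K_0}$), then every finite subset of $K_0$ is a fiber.
\end{itemize}
\end{proposition}

\begin{proof} (i) If $L\models\Bfrak(y,a)$, then Lemma \ref{LemmaB} and \eqref{EqnZeros} give $\odd_K(y)\le2h(a)+\log N$ for some $K\subseteq L$. As $d(K)$ is bounded, Lemma \ref{LemmaHeight} bounds $h(y)$ in terms of $a$ and $L$. Apply this to $y=s_1x+m_1$.

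(ii) Let $\Sigma\subset K_0$ be finite. The empty set is a fiber (take $s_1=0$), so we assume $\Sigma\ne\emptyset$. Call a pair of positive integers $(s,m)$ \emph{admissible} if $s\Sigma\subset O_{K_0}$ and
$$
a(s,m)=\prod_{\sigma\in\Sigma}g(s\sigma+m)
$$
is nonzero. Once $s\Sigma\subset O_{K_0}$, all large $m$ qualify. For an admissible pair and $\sigma\in\Sigma$, the quotient $a(s,m)/g(s\sigma+m)$ lies in $O_{K_0}$. So Lemma \ref{LemmaPhi}(ii) gives $\Bfrak(s\sigma+m,a(s,m))$. Therefore the fiber contains $\Sigma$ whenever both pairs $(s_i,m_i)$ are admissible and $a_i=a(s_i,m_i)$. We now choose the pairs so that it contains nothing else.

Fix any admissible $(s_1,m_1)$. By the proof of (i) there is $H$ such that $h(x)\le H$ for all $x\in L$ satisfying $\Bfrak(s_1x+m_1,a_1)$. This includes the elements of $\Sigma$. Next, fix a multiple $s_2$ of $s_1$ with
\begin{equation}\label{Eqns2}
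\log s_2>2H+2\log2.
\end{equation}
Let $(s_2,m_2)$ be admissible, and suppose that the fiber contains some $x\notin\Sigma$. We will bound $m_2$ in terms of $L$, $\Sigma$, $H$ and $s_2$; any larger admissible $m_2$ then proves (ii).

Define
$$
\rho(Y)=\prod_{\zeta^8=1}\prod_{\eta^8=1}(Y-\zeta+\eta)\in\Z[Y]\quad\mbox{ and }\quad\delta=\prod_{\sigma\in\Sigma}\rho\left(s_2(x-\sigma)\right).
$$
If $\delta=0$, then $s_2=(\zeta-\eta)/(x-\sigma)$ for some $\zeta,\eta,\sigma$, and taking heights contradicts \eqref{Eqns2}. So $\delta\ne0$. Since $h(x)\le H$, the height of $\delta$ is bounded independently of $m_2$ and $x$.

Put $y=s_2x+m_2$, and take $K\supseteq K_0(x)$ as in Lemma \ref{LemmaB} for $\Bfrak(y,a_2)$. Let $v\nmid N$ be a place of $K$ with $v(g(y))$ positive and odd. Then $v(a_2)\ne0$. The factors of $a_2$ are algebraic integers, so $v(g(s_2\sigma+m_2))>0$ for some $\sigma\in\Sigma$. Thus $y$ and $s_2\sigma+m_2$ are $v$-integral and both reduce to eighth roots of unity. Their difference $s_2(x-\sigma)$ therefore reduces to a root of $\rho$. The other factors of $\delta$ are $v$-integral because $s_2x=y-m_2$ is. We conclude that $v(\delta)>0$.

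By \eqref{EqnZeros} this gives
$$
\odd_K(y)\le h(\delta)+\log N.
$$
Lemma \ref{LemmaHeight} now bounds $h(y)$ independently of $m_2$ and $x$. Finally,
$$
\log m_2=h(y-s_2x)\le h(y)+\log s_2+H+\log2,
$$
which is the required bound.
\end{proof}

\subsection{Totally real towers} Here total positivity replaces (Y). We first define the ring of integers.

\begin{lemma}\label{LemmaO} Assume (X), and let $L$ be an unramified algebraic extension of a number field $K$. Then $O_L$ is definable in $L$.
\end{lemma}

\begin{proof} Normalized valuations do not change in unramified extensions. So the parity of a pole of $b\in L$ can be computed in any number field between $K(b)$ and $L$.

Every ideal class of $K$ contains infinitely many primes. Hence there is $\pi\in O_K$ that generates a squarefree ideal divisible by all the primes of $K$ that divide $N$. Fix an integer $k$ with $2k>1+v(N)$ for all finite places $v$ of $K$, and put
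$$
\Psi(b):\quad\Phi(b)\quad\&\quad\Phi(\pi b^{2k}).
$$
We claim that $L\models\Psi(b)$ if and only if all poles of $b$ are even and none divides $\pi$. If $b$ has this property, Lemma \ref{LemmaPhi}(ii) applies over $K(b)$ to both $b$ and $\pi b^{2k}$. Conversely, a pole of $b$ dividing $\pi$ would be an odd pole of $N\pi b^{2k}$, and any other odd pole of $b$ would be an odd pole of $Nb$. Lemma \ref{LemmaPhi}(i) excludes both.

It follows that
$$
O_L=\left\{x\in L: L\models\forall b\,\left(\Psi(b)\to\Psi(x^2b)\right)\right\}.
$$
Indeed, if $x\in O_L$, then each pole of $x^2b$ is a pole of $b$ of the same parity. If $x$ has a pole $v$ in $K(x)$, choose an algebraic integer $b\in K(x)$ with $v(b)=1$. Then $\Psi(b)$ holds, while $v$ is an odd pole of $x^2b$.
\end{proof}

The next step combines the totally bounded sets of \cite{JR62} with a congruence modulo a large number, as in \cite{Denef}. For $\bp=(s,a,m,c)$ put
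$$
\Theta'(x;\bp):\quad s\ne0\quad\&\quad sx\in O_L\quad\&\quad a-(sx)^2\mbox{ is a sum of four squares}\quad\&\quad c\in(m-sx)O_L.
$$

\begin{proposition}\label{PropReal} Let $L$ be totally real. Then every fiber of $\Theta'$ in $L$ has bounded height, and every finite subset of $L$ is a fiber.
\end{proposition}

\begin{proof} On a fiber, $sx$ is an algebraic integer whose conjugates are bounded in terms of $a$. This gives the first assertion.

The empty set is a fiber, so let $\Sigma\subset L$ have $n\ge1$ elements. Choose positive integers $s,a$ such that each $s\sigma$ is integral and each $a-(s\sigma)^2$ is totally positive, hence a sum of four squares \cite{Siegel}. Take an integer $m>\sqrt a+(2\sqrt a)^n$ and put $c=\prod_{\sigma}(m-s\sigma)$. The fiber contains $\Sigma$.

Conversely, let $x$ be in the fiber and put $\delta=\prod_\sigma(sx-s\sigma)$. Since $\delta\equiv c\bmod(m-sx)O_L$, the number $\delta/(m-sx)$ is an algebraic integer. Its conjugates have absolute value at most $(2\sqrt a)^n/(m-\sqrt a)<1$. So $\delta=0$ and $x\in\Sigma$.
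\end{proof}

\section{Defining the integers}

\begin{proposition}\label{PropN} Let $L\subseteq\Qbar$. Let $\vartheta(x;\bp)$ be a formula whose fibers in $L$ have bounded height and include $\{0,1,\dots,n\}$ for every $n\in\N$. Then $\N$ is defined in $L$ by
$$
\nu(x):\quad\exists\bp\ \Big(\vartheta(0;\bp)\quad\&\quad\forall y\,\big(\vartheta(y;\bp)\to(y=x\ \vee\ \vartheta(y+1;\bp))\big)\Big).
$$
\end{proposition}

\begin{proof} If $x\in\N$, take the fiber $\{0,\dots,x\}$. If $\nu(x)$ holds and $x\notin\N$, then by induction the corresponding fiber contains $\N$. This is impossible for a set of bounded height.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ThmMain} and \ref{ThmReal}] For Theorem \ref{ThmMain} take $\vartheta=\Theta$ and use Proposition \ref{PropFinite} with $K_0=\Q$. Then $\nu(x)\vee\nu(-x)$ defines $\Z$. The formula \eqref{EqnTheta} is existential, has integer coefficients, and does not depend on $L$, so the definition has the stated form. For Theorem \ref{ThmReal} use Lemma \ref{LemmaO}, and then take $\vartheta=\Theta'$ and use Proposition \ref{PropReal}.
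\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmAll}] A definable set is stable under the open subgroup fixing its parameters. It is arithmetical because $L$ is.

For the converse, note that in both cases $\N$ is definable, and all finite subsets of $L$ are fibers of one formula $\vartheta$. We first code finite sequences. Given $y_0,\dots,y_\ell\in L$, let $Y$ be the set of its terms. Choose an integer $M$ such that $(y,i)\mapsto y+iM$ is injective on $Y\times\{0,\dots,\ell\}$, and let $Y'=\{y_i+iM:0\le i\le \ell\}$. If $\bp,\bp'$ are parameters for $Y,Y'$, then for $0\le i\le \ell$ we have
$$
y=y_i\quad\Longleftrightarrow\quad\vartheta(y;\bp)\quad\&\quad\vartheta(y+iM;\bp').
$$
It is a first order condition on $(\ell,M,\bp,\bp')$ that the right-hand side defines a function on $\{0,\dots,\ell\}$. So we can quantify over finite sequences in $L$.

A polynomial with integer coefficients is evaluated by a finite list of ring operations, which can be computed from its code. The intermediate values form a finite sequence. Hence, for a fixed number of variables, the relation ``the polynomial with code $e\in\N$ vanishes at the given point'' is definable in $L$.

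Now let $A\subseteq L^n$ be arithmetical and stable under $\Gal(L/K')$, where $K'=\Q(\gamma)$ is a finite extension of $K$ in $L$. Consider the finite lists $P_1,\dots,P_r\in\Z[T,X_1,\dots,X_n]$ such that all common zeros of the $P_i(\gamma,X_1,\dots,X_n)$ in $\Qbar^n$ lie in $A$. The set $W\subseteq\N$ of codes of these lists is arithmetical, hence definable in $L$.

Since $L/K'$ is Galois, the $\Gal(L/K')$-orbit of a point of $L^n$ is its full set of conjugates over $K'$. That set is the zero set of finitely many polynomials with coefficients in $\Z[\gamma]$. Therefore $x\in A$ if and only if some list with code in $W$ vanishes at $(\gamma,x)$. This defines $A$ with the parameter $\gamma$.
\end{proof}

\section{Acknowledgements and use of AI}

This paper was written by an AI model. The pole predicate and its use together with a height bound are due to the authors of \cite{Pheidas}, \cite{OpenAI1}, \cite{BB1} and \cite{KPV}, as explained in the introduction.

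\end{document}
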